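\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sn}{\mathsf n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Adiabatic limits of eta and zeta functions\\ of non-invertible elliptic families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta_t$ be the adiabatic operator built from a family $D$ of first-order elliptic operators over $S^1$. We study its eta and zeta functions as $t\to0$, with no hypothesis on the kernel of $D$ or of $\delta_t$. For analytic families we obtain asymptotic formulas for every complex $s$. In particular, the eta invariant extends smoothly to $t=0$ as a real number, and $t\log\det\delta_t$ converges. The main step is to show that small eigenvalues cannot oscillate. For smooth families, the limit formulas of the invertible case hold for $\Re s<0$, the eta invariant is $O(t^{-\eps})$, and $t\log\det\delta_t$ converges outside a set of finite logarithmic measure. The half-plane and the bound are sharp, and the exceptional set cannot be dropped.
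\end{abstract}

\section{Introduction}

The eta invariant jumps by $2$ when an eigenvalue crosses zero. Its class modulo $2\mathbb Z$ ignores such crossings. The real number depends on the sign of every eigenvalue, however small, and the eta function, the zeta function and the determinant depend on the sizes as well. In an adiabatic limit eigenvalues can be exponentially small, and then no expansion in powers of the parameter detects them.

Let $D$ be an elliptic family over the circle, and $\delta_t$ the associated operator on the total space, with the base stretched by $t^{-1}$. For Dirac operators, Witten \cite{W} predicted that the exponentiated eta invariant of $\delta_t$ tends to the holonomy of the determinant line bundle. This was proved by Bismut and Freed \cite{BF} and by Cheeger \cite{C}. Moroianu \cite{M} extended the theorem to all first-order elliptic families. For invertible $D$ he proved much more: $\eta(\delta_t,s)$ and $t\zeta(\delta_t,s)$ converge for every $s$, to explicit integrals $\eta_0(s)$ and $\zeta_0(s)$ over the circle.

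The other real-valued results known to us also restrict the kernel. Bismut and Cheeger \cite{BC} treat invertible Dirac families over any base. Dai \cite{D} allows a kernel of constant dimension. His formula gives a real limit when the signs of the very small eigenvalues stabilize, which in general requires a further assumption; see \cite{G}. Wittmann \cite{Wi} studies eta forms when a single eigenvalue crosses zero transversally. Invertibility is assumed in Braverman's work on the phase of the determinant \cite{B}, and in Nelson's recent extension of \cite{M} to fibers with boundary \cite{Ne}.

We remove all conditions on the kernel, for the base $S^1$. If $D$ is analytic we prove, for every $s\in\mathbb C$,
\[
\eta(\delta_t,s)=\eta_0(s)+t^{-s}\eta(K,s)+\sum_j\sign(\lambda_j)|\lambda_j|^{-s}+o(1+t^{-\Re s}),
\]
and a similar formula for $\zeta$ (Theorem \ref{main}). Here $K$ is an ordinary differential operator on the generic kernel of the family. The $\lambda_j$ are finitely many eigenvalues of $\delta_t$, and they satisfy
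\[
\lambda_j(t)\sim c_j\,t^{p_j}|\log t|^{q_j}e^{-S_j/t},\qquad c_j\ne0.
\]
Their signs therefore stabilize, and the holonomy theorem lifts to $\mathbb R$ (Corollary \ref{real}). For families which are only smooth the real limit need not exist. Theorem \ref{smooth} says what remains true, and Proposition \ref{sharp} shows that its bound on the eta invariant is best possible.

The idea is to make $z=1/t$ complex. The small eigenvalues turn out to be the zeros of a function which is bounded and holomorphic for $z$ in a half-plane. Its behavior on the real axis can be read off near the imaginary axis, where the problem becomes a Schr\"odinger evolution with level crossings. For two levels, the leading transition amplitudes at a degenerate crossing are known \cite{AFH,HLT}. We need a property of a different kind, for any number of levels: a polynomial in the amplitudes whose expansion vanishes is exponentially small. We prove it by continuing the amplitudes around $z=\infty$ with the Lax pair of the $N$-wave equation \cite{ZM}. The conclusion then follows from the Phragm\'en--Lindel\"of argument that Ilyashenko used for limit cycles \cite{I}.

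Section \ref{prelim} fixes the notation and recalls what we use from \cite{M}. Section \ref{traces} contains uniform trace estimates, and Section \ref{char} constructs the holomorphic function just mentioned. Sections \ref{qa} and \ref{cross} deal with crossings and small eigenvalues. The main results are stated and proved in Section \ref{sm} for smooth families and in Section \ref{an} for analytic ones. Section \ref{rem} contains examples.

\section{Preliminaries}\label{prelim}

Our setting is that of \cite{M}. Let $N\to S^1$ be a fibration with closed Riemannian fibers of dimension $n\ge0$. Let $E=E^+\oplus E^-$ be a Hermitian bundle over $N$ with grading $\sigma$, and $D$ a smooth family of first-order elliptic differential operators from $E^+$ to $E^-$ along the fibers. Write $\cH$ and $\cH^1$ for the $L^2$ space and the first Sobolev space of a fiber. Let $\nabla$ be a metric covariant derivative along a horizontal lift of $\partial_\theta$, corrected by the volume term so as to be skew-symmetric. Put
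\[
V=\begin{bmatrix}0&D^*\\D&0\end{bmatrix},\qquad
\delta_t=-it\sigma\nabla+V,\qquad H=i\sigma V .
\]
The self-adjoint operators $\sigma,V,H$ anticommute pairwise, $H^2=V^2$, and $i\sigma\delta_t=t\nabla+H$.

Over an interval we identify the fibers by parallel transport. Then $\nabla=\partial_\theta$, also written as a prime, and $V$ is a function with values in the bounded operators $\cH^1\to\cH$. We call $D$ \emph{analytic} if these functions are real-analytic. This holds when all the geometric data are real-analytic.

We use the unnormalized functions
\[
\eta(A,s)=\sum_{\lambda\ne0}\sign(\lambda)|\lambda|^{-s},\qquad \zeta(A,s)=\sum_{\lambda\ne0}|\lambda|^{-s},
\]
where $\lambda$ runs over the eigenvalues of $A$. We put $\eta(A)=\eta(A,0)$ and $\det A=e^{-\zeta'(A,0)}$. The value of a meromorphic function at a pole always means its constant Laurent coefficient. With $\omega=\frac12(D^*D'-D'^*D)$ and $\mu\ge0$, define
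\begin{align*}
\eta_0(s,\mu)&=\frac{\Gamma(1+\frac s2)}{i\sqrt\pi\,\Gamma(\frac{1+s}2)}\int_{S^1}\Tr\big((D^*D+\mu^2)^{-\frac s2-1}\omega\big)\,d\theta,\\
\zeta_0(s,\mu)&=\frac{\Gamma(\frac{s-1}2)}{2\sqrt\pi\,\Gamma(\frac s2)}\int_{S^1}\Tr(V^2+\mu^2)^{\frac{1-s}2}\,d\theta .
\end{align*}
The traces are continued meromorphically in each fiber. For $\mu=0$ the powers are taken to vanish on the kernel, and we write $\eta_0(s)$, $\zeta_0(s)$. The convergence of these two integrals will be part of our results. If $D$ is invertible they are the limits found in \cite{M}, and $\eta_0$ is, up to a Gamma factor, the integral of the Bismut--Freed family of $1$-forms.

\begin{proposition}\label{mass}
Let $\mu>0$. As $t\to0$, all Laurent coefficients of $\Tr\delta_t(\delta_t^2+\mu^2)^{-\frac{s+1}2}$ and $t\Tr(\delta_t^2+\mu^2)^{-\frac s2}$ tend to those of $\eta_0(s,\mu)$ and $\zeta_0(s,\mu)$, respectively.
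\end{proposition}
\begin{proof}
In the adiabatic calculus $\delta_t^2+\mu^2$ is elliptic, positive and invertible. By \cite[Section 6]{M} its complex powers belong to the calculus. The Laurent coefficients of the two traces, multiplied by $t$, are then smooth at $t=0$, with Taylor series given by the full boundary symbol. The symbol of $\delta_t^2+\mu^2$ differs from that of $\delta_t^2$ by the constant $\mu^2$. So the computation in \cite[Section 7]{M} applies with $D^*D+\mu^2$ and $DD^*+\mu^2$ inside the powers. It gives $D^*D'$ in place of $\omega$, and the difference contributes an exact form.
\end{proof}

We remove the mass by Taylor's formula in $\mu^2$. Let $\kappa=1$ and $Z_0=\eta_0$ when dealing with $\eta$, and let $\kappa=0$ and $Z_0=\zeta_0$ when dealing with $\zeta$. Put $u=(s+\kappa)/2$, choose an integer $k\ge1$ with $\Re s+2k\ge n+4$, and set
\[
f_s(x)=x^\kappa(1+x^2)^{-u-k}.
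\]
With $(u)_j$ the rising factorial, we have for real $\lambda\ne0$
\begin{equation}\label{T}
\sign(\lambda)^\kappa|\lambda|^{-s}=\sum_{j<k}\frac{(u)_j}{j!}\lambda^\kappa(\lambda^2+1)^{-u-j}+\frac{2(u)_k}{(k-1)!}\int_0^1\mu^{-s}f_s(\lambda/\mu)\frac{d\mu}\mu .
\end{equation}
By Proposition \ref{mass}, $t^{1-\kappa}\mu^{-s}\Tr f_s(\delta_t/\mu)\to\mu^{2k}Z_0(s+2k,\mu)$. Since $\partial_{\mu^2}Z_0(s,\mu)=-uZ_0(s+2,\mu)$, Taylor's formula in each fiber gives
\begin{equation}\label{T0}
Z_0(s)=\sum_{j<k}\frac{(u)_j}{j!}Z_0(s+2j,1)+\frac{2(u)_k}{(k-1)!}\int_0^1\mu^{2k}Z_0(s+2k,\mu)\frac{d\mu}\mu
\end{equation}
for $\Re s<1$, provided the last integral converges absolutely in $(\theta,\mu)$. For $\kappa=0$ it always does, the integrand being $O(\mu^{1-\Re s})$.

\section{Uniform trace estimates}\label{traces}

Write $\jp x=(1+|x|^2)^{1/2}$. For a self-adjoint operator $A$ with discrete spectrum, let $\cN_A(\mu)$ count the eigenvalues in $[-\mu,\mu]$, and let $\sn_A(\mu)=\Tr\jp{A/\mu}^{-n-2}$. Fix $\eps>0$ and put $\ell(\mu)=1+\mu^{-\eps}$. Constants may depend on $\eps$ and $s$, but not on $t\in(0,1]$ or on the scales $\mu,\rho$. The first lemma uses a device of Yomdin \cite{Y}.

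\begin{lemma}\label{var}
Let $\Phi(X,y)$ be a bounded, smooth, semialgebraic matrix function of $X\in\mathbb R^d$ and of a parameter $y$ in a compact set. If $v:S^1\to\mathbb R^d$ is smooth, then $\int\|\partial_\theta\Phi(v/\rho,y)\|\,d\theta\le C\ell(\rho)$ for all $\rho>0$.
\end{lemma}
\begin{proof}
We may assume $\rho<1$. Cut $S^1$ into $O(\rho^{-\eps})$ arcs of length at most $\rho^\eps$. The derivatives of $\Phi$ are semialgebraic, hence polynomially bounded. So replacing $v$ on each arc by a Taylor polynomial of a large fixed degree changes the integrand by $O(1)$. After this replacement, the real and imaginary parts of the entries belong to a fixed semialgebraic family. They have a bounded number of monotonicity intervals, hence bounded variation.
\end{proof}

\begin{lemma}\label{ode}
Let $d=-it\sigma\partial_\theta+v$ act on a trivial graded bundle over $S^1$, with $v$ smooth, odd and Hermitian. Let $\chi\in C^\infty(S^1)$ and $f(x)=x(1+x^2)^{-b}$ with $\Re b>1$. Then for all $\rho>0$,
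\[
\cN_d(\rho)\le C(\rho/t+\ell(\rho)),\qquad |\Tr\chi f(d/\rho)|\le C\ell(\rho).
\]
\end{lemma}
\begin{proof}
Let $\mu\in\mathbb C$ be within $\rho/4$ of $\rho$ or of $-\rho$. Put $h=i\sigma v+\mu\sigma$ and $Q=(v^2+\mu^2)^{1/2}$. Then
\[
R(\mu):=(d-i\mu)^{-1}=(t\partial+h)^{-1}i\sigma,\qquad \|R(\mu)\|\le C/\rho .
\]
The matrix $Q$ is normal with $\Re Q\ge c\rho$, and $F=hQ^{-1}$ is a bounded involution. By Lemma \ref{var} we can cut $S^1$ into $O(\ell(\rho))$ arcs on each of which $a=-\frac12FF'$ has $L^1$ norm below a small constant.

On such an arc let $U(x,y)$ be the propagator of $\partial-a+h/t$. It preserves the eigenspaces $F=\pm1$, on which $h=\pm Q$. Define $G(x,y)=\frac12U(x,y)(F(y)+\sign(x-y))$. This kernel is a right inverse of $\partial-a+h/t$, and Gronwall's inequality gives $\|G(x,y)\|\le Ce^{-c\rho|x-y|/t}$. Let $\alpha(x)=\|a(x)\|^{1/2}$. Then $\|\alpha G\alpha\|\le\frac12$, while $G\alpha$ and $\alpha G$ have Hilbert--Schmidt norms $O((t/\rho)^{1/2})$. Hence $G-GaG+\cdots$ is a right inverse of $\partial+h/t$ on the arc, and it differs from $G$ by $O(t/\rho)$ in trace norm.

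The direct sum of these right inverses and the true inverse both have norm $O(t/\rho)$. Their difference takes values in piecewise solutions, so it has rank $O(\ell(\rho))$. Therefore
\[
R(\mu)=t^{-1}Gi\sigma+B(\mu),\qquad \|B(\mu)\|\le C/\rho,\qquad \|B(\mu)\|_1\le C\ell(\rho)/\rho .
\]
The first claim follows from $\cN_d(\rho)\le2\rho^2\|R(\rho)\|_2^2$.

Let $\mu_0=\pm\rho$ be the center near $\mu$, and use the same arcs for $\mu$ and $\mu_0$. The operator $R(\mu)-R(\mu_0)$ is of trace class, hence so is $G_\mu-G_{\mu_0}$. Its kernel is bounded, and continuous at almost every diagonal point, where it equals $\frac12(F_\mu-F_{\mu_0})$. Thus
\[
\Tr\chi(R(\mu)-R(\mu_0))=\frac i{2t}\int\chi\tr\big((F_\mu-F_{\mu_0})\sigma\big)\,d\theta+O(\ell(\rho)/\rho).
\]
Now $\tr(F_\mu\sigma)=\mu\tr Q^{-1}$ is odd in $\mu$. Adding the formulas for $\mu$ and $-\mu$ gives
\[
\Tr\chi d\big((d^2+\mu^2)^{-1}-(d^2+\rho^2)^{-1}\big)=O(\ell(\rho)/\rho).
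\]
Cauchy's inequalities in $\mu^2$ prove the second claim for integers $b\ge2$. In general, take an integer $j>\Re b$ and write $f(x)$ as a multiple of $\int_0^\infty y^{j-b-1}x(1+y+x^2)^{-j}dy$.
\end{proof}

\begin{lemma}\label{comp}
Let $A,B$ be self-adjoint with discrete spectrum. Let $J$ be bounded, map the domain of $B$ into that of $A$, and satisfy $\|AJ-JB\|\le Ct$. If $|f|+|f'|\le C\jp x^{-n-2}$, then
\[
\|f(A/\mu)J-Jf(B/\mu)\|_1\le C'\,\frac t\mu\,(\sn_A(\mu)+\sn_B(\mu)).
\]
\end{lemma}
\begin{proof}
By scaling take $\mu=1$. Let $W=AJ-JB$. In eigenbases with eigenvalues $a,b$, the operator has entries $\frac{f(a)-f(b)}{a-b}W_{ab}$, and the quotient is $O(\jp a^{-n-2}+\jp b^{-n-2})$. Pair it with a finite-rank contraction $X$. By Cauchy--Schwarz, the sum of $|X_{ba}W_{ab}|$ over either index is at most $\|W\|$.
\end{proof}

\begin{proposition}\label{est}
Let $D$ be any smooth family and $t\le\mu\le1$. Then $\sn_{\delta_t}(\mu)\le C(\mu/t+\mu^{-\eps})$. For $\kappa=1$ we have $|\Tr f_s(\delta_t/\mu)|\le C\mu^{-\eps}$, and \eqref{T0} holds when $\Re s<0$.
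\end{proposition}
\begin{proof}
Cover $S^1$ by arcs on which numbers $\pm\alpha_j\ne0$ avoid $\Spec H$, and choose subordinate $\chi_j$ with $\sum\chi_j^2=1$. Let $\Pi_j$ be the spectral projection of $H$ for $(-\alpha_j,\alpha_j)$, where $\alpha_j>0$, and $\iota_j$ a graded orthonormal frame of its range. Extend $\iota_j^*V\iota_j$ from a neighborhood of $\operatorname{supp}\chi_j$ to $S^1$. This defines operators $d_j$ as in Lemma \ref{ode}. Put $J_j=\chi_j\iota_j$ and $\Gamma_j=\chi_j(1-\Pi_j)\sign H$. These are smooth families of bounded operators, and
\begin{equation}\label{loc}
\delta_tJ_j-J_jd_j=O(t),\qquad \delta_t\Gamma_j+\Gamma_j\delta_t=O(t),\qquad \sum(J_jJ_j^*+\Gamma_j^2)=1 .
\end{equation}

Let $\psi$ lie in the spectral subspace $|\delta_t|\le\lambda$, with $\lambda\ge t$. Pairing $(t\nabla+H)\psi$ with $\chi_j\Gamma_j\psi$ gives $\|\Gamma_j\psi\|^2\le C\lambda\|\psi\|^2$. For $\lambda$ below a small constant, the map $\psi\mapsto(J_j^*\psi)_j$ is therefore bounded below. Since $\|d_jJ_j^*\psi\|\le C\lambda\|\psi\|$, min-max gives $\cN_{\delta_t}(\lambda)\le\sum\cN_{d_j}(C\lambda)$. For larger $\lambda$ we use $\delta_t^2=-t^2\nabla^2+V^2-it\sigma V'$, which implies
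\[
t^2\|\nabla\psi\|^2+\int\|\psi\|_{\cH^1}^2\,d\theta\le C(\|\delta_t\psi\|^2+\|\psi\|^2).
\]
Cutting the circle and separating variables yields $\cN_{\delta_t}(\lambda)\le C\lambda^{n+1}/t$. With Lemma \ref{ode}, a dyadic sum proves the first claim.

Let $f=f_s$ be odd. Apply Lemma \ref{comp} to the first two relations in \eqref{loc}, with $B=d_j$ and $B=-\delta_t$. Up to $O(\mu^{-\eps})$, the trace of $J_jJ_j^*f(\delta_t/\mu)$ equals that of $\chi_j^2f(d_j/\mu)$, and the trace of $\Gamma_j^2f(\delta_t/\mu)$ equals its own negative. Lemma \ref{ode} gives the second claim.

For the last one, put $b=\frac s2+k+1$. It suffices to show that $\mu^{2b-2}\Tr((D^*D+\mu^2)^{-b}D^*D')$ is $O(\mu^{-\eps})$ in $L^1(d\theta)$; the other half of $\omega$ follows by conjugation. Let $X$ be the matrix of $D/\mu$ in the frame $\iota_j$, and $Z=(1+X^*X)^{-1}$. Up to bounded terms our function is
\[
\tr(Z^bX^*X')=\tr\big(Z^{b-1}X^*((XZ)'-XZ')\big).
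\]
Now apply Lemma \ref{var} to $Z$ and $XZ$.
\end{proof}

Suppose that $D$ is analytic. By \cite[Theorem VII.3.9]{K}, over an interval the eigenvalues of $H$ form distinct analytic functions $h$, the \emph{branches}, with analytic orthogonal projections $P_h$ of finite rank. They satisfy $|h'|\le C\jp h$ and $\sigma P_h\sigma=P_{-h}$. The projection $P_0$ of the branch $h\equiv0$ defines a graded bundle $\cK$ over $S^1$, possibly zero, which equals $\ker V$ outside a finite set. On $\cK$ we define
\[
K=-i\sigma P_0\nabla .
\]
Its spectrum is a finite union of translates of $\mathbb Z$.

\begin{proposition}\label{esta}
Let $D$ be analytic. Then $\sn_{\delta_t}(t)\le C$, and there is $c\in(0,1)$ such that for $t\le\mu\le1$,
\[
|\Tr f_s(\delta_t/\mu)-\Tr f_s(tK/\mu)|\le C(\mu/t)^{1-\kappa}(t/\mu+\mu^c).
\]
Moreover $\limsup_{t\to0}\cN_{\delta_t}(Rt)\le\cN_K(R)+C$ for all $R$, and $(\delta_t/t\pm i)^{-1}\to(K\pm i)^{-1}P_0$ strongly.
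\end{proposition}
\begin{proof}
Write $\delta_t=(tK\oplus\delta^\perp)+tb$, with $b$ bounded and off-diagonal, and localize $\delta^\perp$ as in the last proof. The range of $\Pi_j-P_0$ has an orthonormal frame $e_a,\sigma e_a$ with $He_a=h_ae_a$ and $h_a\not\equiv0$. Extend $h_a$ to $S^1$ with zeros of finite order. Then $d_j^2$ is the sum of the operators $-t^2\partial^2+h_a^2\pm th_a'$. Near a zero of order $r$ we have $t|h_a'|\le\frac12h_a^2+Ct^{2r/(r+1)}$. By Neumann bracketing this zero contributes $O(1+\lambda^{1+1/r}/t)$ eigenvalues below $\lambda^2$, for small $\lambda$. It follows that
\[
\sn_{\delta^\perp}(\mu)\le C(1+\mu^{1+c}/t).
\]
Since $b$ is bounded, this proves both statements about counting functions. It also bounds $\Tr f_s(\delta^\perp/\mu)$ as required when $\kappa=0$. For $\kappa=1$, extend $\Gamma_j$ by $\chi_j$ on $e_a$ and by $-\chi_j$ on $\sigma e_a$. It anticommutes with $\delta^\perp$ up to $O(t)$, and $\sum\Gamma_j^2=1$ on $\cK^\perp$. Lemma \ref{comp} then supplies the extra factor $t/\mu$.

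To add the term $tb$, let $A_r=(tK\oplus\delta^\perp)+rtb$ for $0\le r\le1$. As $b$ is off-diagonal, Lemma \ref{comp} gives
\[
\partial_r\Tr f_s(A_r/\mu)=\frac t\mu\Tr b\big(f_s'(A_r/\mu)-f_s'(A_0/\mu)\big)=O(t/\mu).
\]

Finally let $\psi_t=(\delta_t/t\pm i)^{-1}v$. Any weak limit $\psi$ satisfies $V\psi=0$, so $\psi=P_0\psi$. Testing against smooth sections of $\cK$ gives $(K\pm i)\psi=P_0v$. The convergence is strong because $\|\psi_t\|^2=|\Im\langle\psi_t,v\rangle|\to\|\psi\|^2$.
\end{proof}

\section{The characteristic function}\label{char}

In this section $D$ is any smooth family. We set up a Grushin problem in the sense of \cite{SZ}. Divide $S^1$ into closed arcs $I_j$ and choose $\alpha_j>0$ with $\pm\alpha_j\notin\Spec H$ on $I_j$. Let $\beta$ equal $\alpha_j$ on the first half of $I_j$ and $-\alpha_j$ on the second half. It has a periodic primitive $\varphi$. Put
\[
L=\nabla+z(H-\beta)-i\nu\sigma=e^{z\varphi}\,i\sigma\,(z\delta_{1/z}-\nu)\,e^{-z\varphi}.
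\]

We call the discontinuities of $\beta$ \emph{junctions}. At a junction, consider the eigenvectors of $H$ whose eigenvalues lie between the two values of $\beta$. They are \emph{sources} if $\beta$ decreases there, and \emph{sinks} if it increases. Let $\mathcal S$ and $\mathcal T$ be the direct sums, over the junctions, of the spans of the sources and of the sinks. Since $\Spec H$ is symmetric, both have dimension $\sum r_j$, where $r_j$ counts the eigenvalues in $(-\alpha_j,\alpha_j)$ over $I_j$.

Let $\psi$ be piecewise in the Sobolev space $W^1(N)$, with breaks over a fixed finite set containing the junctions. Denote by $R\psi\in\mathcal S$ the source components of its right limits. Denote by $Y\psi\in\mathcal T$ the sink components of its jumps, and by $Y^\perp\psi$ all the other components of its jumps. We compute $L\psi$ away from the breaks. Fix $\nu_0\ge2$.

\begin{lemma}\label{energy}
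There are $C_0,C$ such that for $\Re z\ge C_0$ and $|\nu|\le\nu_0$,
\[
\|\psi\|+|Y\psi|\le C(\|L\psi\|+|R\psi|+\|Y^\perp\psi\|).
\]
\end{lemma}
\begin{proof}
Let $F=\sign(H-\beta)$, and let $\chi$ increase linearly from $-\frac12$ to $\frac12$ between consecutive breaks. The operator $(F+\chi)(H-\beta)$ is self-adjoint and uniformly positive, and $F'$ is bounded. So $\Im z$ drops out of the real part below:
\[
2\Re\langle L\psi,(F+\chi)\psi\rangle\ge(c\Re z-C)\|\psi\|^2+\sum_{\text{breaks}}\Big(\tfrac12\|\psi_-\|^2+\tfrac12\|\psi_+\|^2+\langle F_-\psi_-,\psi_-\rangle-\langle F_+\psi_+,\psi_+\rangle\Big).
\]
Here $-$ and $+$ denote left and right limits. On the sinks the last two terms are non-negative. On the sources their sum is at least $-C(|R\psi|^2+\|Y^\perp\psi\|^2)$. On the remaining components $F_-=F_+$, and their sum is at least $-\|Y^\perp\psi\|(\|\psi_-\|+\|\psi_+\|)$. The estimate follows.
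\end{proof}

Let $\mathcal D$ be the space of those $\psi$ which break only at the junctions and satisfy $Y^\perp\psi=0$. Then $Y$ identifies $\mathcal D/W^1$ with $\mathcal T$. For $\Re z>0$ the operator $L:W^1\to L^2$ is elliptic, and it has index zero by deformation to real $z$. Thus $(L,R):\mathcal D\to L^2\oplus\mathcal S$ has index zero, and it is invertible by Lemma \ref{energy}. Fix bases of $\mathcal S$ and $\mathcal T$, and define
\[
M(z,\nu)v=Y(L,R)^{-1}(0,v),\qquad m(z,\nu)=\det M(z,\nu)=\sum_km_k(z)\nu^k .
\]

\begin{proposition}\label{m}
The function $m$ is bounded and holomorphic for $\Re z>C_0$, $|\nu|<\nu_0$. For $z=1/t$ real, its zeros in $\nu$ are the eigenvalues of $\delta_t/t$, with multiplicities.
\end{proposition}
\begin{proof}
Boundedness is Lemma \ref{energy}. The operator $(L,Y)$ is triangular with diagonal entries $L|_{W^1}$ and $1$. The operator $(L,Y)(L,R)^{-1}$ is triangular with diagonal entries $1$ and $M$. Hence $(\delta_t/t-\nu)\oplus1$ and $1\oplus M$ differ by invertible factors holomorphic in $\nu$.
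\end{proof}

We recall the theorem of Ahlfors, Heins and Hayman \cite{AH,Ha}. If $g\not\equiv0$ is bounded and holomorphic in $\Re z>0$, there is $\tau\in[0,\infty)$ such that $|g(z)|\le\|g\|_\infty e^{-\tau\Re z}$, and $x^{-1}\log|g(x)|\to-\tau$ as $x\to+\infty$ outside a set of finite logarithmic measure. For $m_k\not\equiv0$ let $\tau_k$ be this number. Let $k_0$ be the least such $k$, and put $S(D)=\tau_{k_0}-\inf_k\tau_k\ge0$.

\begin{proposition}\label{tun}
There is a set $\mathcal E\subset(0,1)$ with $\int_{\mathcal E}dt/t<\infty$ such that
\[
\lim_{t\to0,\ t\notin\mathcal E}\ t\sum_{0\ne\lambda\in\Spec\delta_t}\log^+\frac t{|\lambda|}=S(D).
\]
\end{proposition}
\begin{proof}
A union of far enough tails of the exceptional sets of the $m_k$ has finite logarithmic measure. This defines $\mathcal E$. Let $z=1/t$ with $t\notin\mathcal E$. The upper bounds on the $m_k$ and Cauchy's inequalities give
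\[
t\log\max_{|\nu|=t}|m(z,\nu)|\to-\inf\tau_k .
\]
In the unit disc write $m=Be^g$ with $B$ a finite Blaschke product. Its zeros are real, and there are $O(t^{-\eps})$ of them by Proposition \ref{est}. Evaluating at $\nu=it$ shows that $t\log\max_{|\nu|=t}|B|\to0$. We have $\Re g\le C$ and $\Re g(0)\ge\log|m_{k_0}|\ge-C/t$. By Harnack's inequality, $\Re g-\Re g(0)$ is bounded on $|\nu|=t$. Hence $t\Re g(0)\to-\inf\tau_k$. The sum in the statement equals $\Re g(0)-\log|m_{k_0}|$.
\end{proof}

\section{A quasi-analytic algebra}\label{qa}

Write points of the Riemann surface of the logarithm as $z=i|z|e^{i\vt}$, with $\vt=\vt(z)\in\mathbb R$. We call the ray $\vt=0$ \emph{the axis}. Functions may take values in Banach spaces. Dependence on $\nu$ is included in this way, through the space of bounded holomorphic functions on $|\nu|<\nu_0$.

Let $\cA$ consist of the bounded $C^1$ functions which, for some $k,R_0,c,C>0$, satisfy
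\[
|\bar\partial f|\le C\exp(-c|z|\jp\vt^{-k})\qquad\text{on}\quad |z|\ge R_0\jp\vt^{2k}.
\]
We may always increase $k$ and $R_0$, and powers of $|z|$ can be absorbed in the exponential. Let $\cQ\subset\cA$ consist of the functions having, on the axis, an expansion in terms $z^{-p}\log^lz$ with $p\in\mathbb Q$, $l\in\mathbb N$. Here \emph{expansion} means that for every $r$ there are finitely many terms with $p\le r$, and the remainder is $O(|z|^{-r})$. Both classes are closed under sums and products.

A function is \emph{negligible} if it is $O(e^{-c|z|})$ in some sector $|\vt|\le\vt_0$. We write $\approx$ for equality up to negligible terms. Multiplication by a function of size $O(e^{C|\Re z|})$ preserves negligibility, since we may shrink the sector. The next lemma is a variant of Ilyashenko's argument \cite{I}.

\begin{lemma}\label{PL}
\textup{(i)} Let $f\in\cQ$. If its expansion vanishes, $f$ is negligible. Otherwise $f=z^{-p}(\log z)^l(c+o(1))$ uniformly for $|\vt|\le1$, where $c\ne0$ is the leading coefficient.

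\textup{(ii)} If $f\in\cA$ has on the axis an expansion in terms $e^{\xi z}z^{-p}\log^lz$ with $\xi\in\mathbb R$, then only $\xi=0$ occurs.
\end{lemma}
\begin{proof}
Substitute $z=iR\exp(u+\sqrt{1+u})$, with $\Re u\ge0$ and $R$ large. Then $|z|\jp\vt^{-2k}\ge cR\jp u$. So $f$ is defined on the whole half-plane, and $|\bar\partial_uf|\le Ce^{-2c_1R\jp u}$. For $0\le r\le c_1R$, the Cauchy transform $v$ of $e^{ru}\bar\partial_uf$ is bounded independently of $R$ and $r$. The function $e^{ru}f-v$ is holomorphic and of exponential type, and it is uniformly bounded on $\Re u=0$.

Suppose $f=O(|z|^{-r})$ on the axis. Then $e^{ru}f-v$ is also bounded for $u>0$. By the Phragm\'en--Lindel\"of principle, first in two quadrants and then in the half-plane,
\begin{equation}\label{pl}
|f|\le Ce^{-r\Re u},\qquad C\text{ independent of }R,r .
\end{equation}
If the expansion vanishes, take $r=c_1R$. Let $u$ range over a fixed compact subset of $\Re u>0$ on which $u+\sqrt{1+u}$ covers a segment $x+i[-1,1]$. As $R$ varies, \eqref{pl} shows that $f$ is negligible. Otherwise fix $R$, so that $\Re u=(1+o(1))\log|z|$ for $|\vt|\le1$. Partial sums of the expansion lie in $\cA$ once $k$ is large. Applying \eqref{pl} to the remainder proves (i).

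For (ii), fix $r$ and $R$. The function $f-e^{-ru}v$ is bounded and holomorphic in a sector about the axis. By Cauchy's inequalities, the $r$-th finite difference of $f$ with step $iy$ is $O(|z|^{1-r})$ on the axis. This difference maps the terms with $\xi=0$ to $O(|z|^{1-r})$. It multiplies the largest terms with $\xi\ne0$ by $(e^{iy\xi}-1)^r$, to leading order. For generic $y$ and large $r$ this is a contradiction, because a non-zero trigonometric polynomial does not tend to zero.
\end{proof}

A formal series $g=\sum g_jz^{-j}$ is \emph{Gevrey with constant} $G\ge1$ if $\|g_j\|\le CG^jj!$. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\hat g(z)=\sum_j\chi(4Gj/|z|)\,g_jz^{-j}.
\]
The $j$-th term is $O(2^{-j})$. Hence $\bar\partial\hat g=O(e^{-c|z|/G})$, and $g\mapsto\hat g$ respects sums and products up to errors of the same size. Also $\hat g=g_0+O(G/|z|)$, and $\hat g\in\cQ$ has expansion $g$. Such series come from the superadiabatic construction \cite{JP,N}, which we need with explicit constants.

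\begin{lemma}\label{red}
Let $H(x)$ be holomorphic on a disc $|x-x_0|<\rho\le1$. Let $P$ be a holomorphic finite-rank projection commuting with $H$, and $\iota$ a holomorphic frame of its range with $H\iota=\iota\Lambda$, $\Lambda$ diagonal. Assume that $(H-h)^{-1}(1-P):\cH\to\cH^1$ has norm at most $G_0\ge1$ for each entry $h$ of $\Lambda$. Let $c(x)$ be bounded and holomorphic. Then there are unique series $g=\iota+\sum_{j\ge1}g_jz^{-j}$ with $Pg_j=0$ for $j\geq 1$, and $a=\sum_{j\ge0}a_jz^{-j}$, such that
\begin{equation}\label{inter}
(\partial+zH+c)\circ g=g\circ(\partial+z\Lambda+a).
\end{equation}
On the disc of radius $\rho/2$, both $g$ (with values in $\cH^1$) and $\rho a$ are Gevrey with constant $CG_0/\rho$. Here $C$ depends only on bounds for $P,\iota,\iota^{-1}P,c$.
\end{lemma}
\begin{proof}
Applying $P$ and $1-P$ to \eqref{inter} gives the recursion
\[
\iota a_j=P(g_j'+cg_j),\qquad Hg_{j+1}-g_{j+1}\Lambda=(1-P)\Big(\sum_{k=1}^jg_ka_{j-k}-g_j'-cg_j\Big).
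\]
The Nagumo norms $\|v\|_{(j)}=\sup(\rho-|x-x_0|)^j\|v(x)\|$ satisfy $\|v'\|_{(j+1)}\le e(j+1)\|v\|_{(j)}$. So $\|a_j\|_{(j+1)}\le C(j+1)\|g_j\|_{(j)}$, and the numbers $y_j=\|g_j\|_{(j)}/j!$ satisfy $y_{j+1}\le CG_0\sum_{k\le j}y_ky_{j-k}$. Comparison with the Catalan numbers gives $y_j\le C(CG_0)^j$.
\end{proof}

\section{Crossings and small eigenvalues}\label{cross}

Let $\Lambda(x)$ be a diagonal matrix whose blocks are scalar, given by pairwise distinct real-analytic germs $h_i$ at $0$. Put $\phi(x)=\int_0^x\Lambda$, with blocks $\phi_i$. Near any small $x\ne0$ we can apply Lemma \ref{red} to each block. We get a series $\gamma=1+O(z^{-1})$, with identity diagonal blocks, which conjugates $\partial+z\Lambda+a$ to a block-diagonal operator. We call it the \emph{formal diagonalization}. Its coefficients are polynomials in $a$ and its derivatives, so $a$ may itself be a formal series.

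\begin{proposition}\label{crossing}
Let $a$ be a Gevrey series of holomorphic matrix functions on a disc about $0$. Let $T$ solve $T'+(z\Lambda+\hat a)T=0$ with $T(0)=1$. For each small real $x_1\ne0$,
\[
T(x_1)\approx\gamma\,e^{-z\phi(x_1)}f,\qquad\gamma^{\pm1},f^{\pm1}\in\cQ,
\]
where the expansion of $\gamma$ is the formal diagonalization at $x_1$.
\end{proposition}
\begin{proof}
At first let $a$ be independent of $z$, and range over a ball of bounded holomorphic functions.

\emph{The $N$-wave flow.} For $i\ne j$ put $v_{ij}=(\phi_i-\phi_j)/(h_i-h_j)$, and put $v_{ii}=0$. These germs are holomorphic, vanish at $0$, and have real derivative there. We evolve $a$ in a real time $\vt$ by
\begin{equation}\label{wave}
i\partial_\vt a=b'+[a,b],\qquad b_{ij}=v_{ij}a_{ij}.
\end{equation}
This is a triangular system for the Taylor coefficients of $a$ in $x$. The linear part of $v_{ij}$ only produces an integrating factor of modulus one. So the entries of $a(\cdot,\vt)$ are majorized by $A(\cdot,|\vt|)$, where
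\[
\partial_\vt A=(x^2BA)'+xBA^2,\qquad A(x,0)=B(x)=C/(1-Cx).
\]
Along characteristics, $|\dot x|\le2C|x|^2$ and $|\dot A|\le C'|x|(|A|+|A|^2)$. If $c$ is small, the backward characteristic from a point with $|x|\le c/\jp\vt$ stays in the disc of twice this radius, and $A$ stays bounded on it. Thus $a$ exists for all $\vt$ and is uniformly bounded on $|x|\le c/\jp\vt$. It depends holomorphically on $x$ and on its initial value. By \eqref{wave}, $\partial_\vt a$ is bounded on the disc of half this radius.

Put $w=ze^{-i\vt}$. Since $[\Lambda,b]=[\phi,a]$, equation \eqref{wave} says that the connection
\[
\nabla_x=\partial_x+w\Lambda+a,\qquad\nabla_\vt=\partial_\vt-i(w\phi+b)
\]
is flat. At $x=0$ we have $\nabla_\vt=\partial_\vt$. So there is a parallel matrix $\Psi$ with $\Psi(0,\vt)=1$, and $\Psi(x,0)=T(x)$. For real $x$, the equation $\nabla_x\Psi=0$ gives $\|\Psi^{\pm1}\|\le Ce^{C|\Re w|}$.

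\emph{Continuation around infinity.} Let $\gamma(x,\vt)$ be the formal diagonalization of $\nabla_x$. It diagonalizes $\nabla_\vt$ too: by flatness, the first non-zero coefficient of the off-diagonal part of $\gamma^{-1}\nabla_\vt\gamma$ would commute with $\Lambda$. Restrict everything to the curve $x=X(\vt)=x_1/(1+\vt^2)$, and denote the derivative along it by a dot. The connection becomes $\frac d{d\vt}+z\dot\Omega+c$, where
\[
\Omega=e^{-i\vt}\phi(X),\qquad c=\dot Xa-ib=O(\jp\vt^{-2}).
\]
Since the diagonal blocks of $\gamma$ are the identity, we get
\begin{equation}\label{path}
\dot\gamma+z[\dot\Omega,\gamma]+c\gamma=\gamma\,(c\gamma)^{\rm diag}.
\end{equation}
On the disc of radius $|X|/2$ about $X$, the gaps $|h_i-h_j|$ are bounded below by a power of $|X|$. By Lemma \ref{red}, $\gamma$ is Gevrey with constant $G=C\jp\vt^k$ for some $k$. So is $\dot\gamma$, by Cauchy's inequalities in $x$ and in $a$. For $|z|\ge CG^2$, it follows that $\hat\gamma$ is close to $1$ and satisfies \eqref{path} up to $O(e^{-c|z|/G})$.

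Define $U$ by $\dot U+(c\hat\gamma)^{\rm diag}U=0$ and $U(0)=1$. Then $U^{\pm1}$ is bounded, because $c$ is integrable. Put
\[
\Xi(\vt,z)=U^{-1}e^{z\Omega}\hat\gamma^{-1}\Psi(X(\vt),\vt),\qquad f(z)=\Xi(\vt(z),z).
\]
Both $\partial_\vt\Xi$ and $\bar\partial_z\Xi$ are $O(e^{C|\Re w|-c|z|/G})$. At $\vt=\vt(z)$ we have $\Re w=0$, so all four factors and their inverses are bounded. Hence $f^{\pm1}\in\cA$. Integrating $\partial_\vt\Xi$ for $z$ in a thin sector gives
\[
f(z)\approx\Xi(0,z)=e^{z\phi(x_1)}\hat\gamma^{-1}T(x_1),
\]
with equality on the axis. All these functions are holomorphic in the initial value $a$, with uniform bounds. By the chain rule and Cauchy's inequalities, we may substitute $\hat a(z)$ for it and remain in $\cA$. The function $\hat\gamma|_{\vt=0}$ then has the stated expansion.

\emph{The expansion of $f$.} Let $z$ be on the axis, and let $U_0'+a_0^{\rm diag}U_0=0$ with $U_0(0)=1$. Then $T=U_0e^{-z\phi}W$, where
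\[
W(x)=1-\int_0^x\tilde aW,\qquad\tilde a=e^{z\phi}U_0^{-1}(\hat a-a_0^{\rm diag})U_0e^{-z\phi}.
\]
The primitive of $\tilde a$ is uniformly Lipschitz, and it is $O(|z|^{-c})$ by van der Corput's lemma. Its $C^{2/3}$ norm is therefore $O(|z|^{-c/3})$. By Young's inequality for Stieltjes integrals \cite{Yo}, the integral operator has norm $O(|z|^{-c/3})$ on $C^{2/3}$. So to any given order, $W(x_1)$ is a finite sum of integrals over simplices $\Delta$, with analytic phases $\Phi$ and smooth amplitudes, multiplied by powers of $z^{-1}$.

For real-analytic $\Phi$, the distribution $1_\Delta e^{z\Phi}$ has on the axis an expansion in terms $e^{\xi z}z^{-p}\log^lz$, with $\xi$ real and $p$ rational. This is the standard consequence of resolving the singularities of $\Phi-\xi$ together with the faces of $\Delta$; see \cite{At} and \cite[Chapter 7]{AGV}. Hence $f$ has such an expansion, and $f\in\cQ$ by Lemma \ref{PL}(ii). Since $f\to U_0(x_1)$, also $f^{-1}\in\cQ$.
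\end{proof}

\begin{theorem}\label{small}
Let $D$ be analytic. Then $\dim\ker\delta_t$ is constant for small $t>0$. The spectrum of $\delta_t/t$ converges locally, with multiplicities, to a discrete set. The finitely many non-zero eigenvalues of $\delta_t$ which are $o(t)$ can be labeled so that
\begin{equation}\label{lam}
\lambda_j(t)\sim c_j\,t^{p_j}|\log t|^{q_j}e^{-S_j/t},\qquad c_j\in\mathbb R\setminus\{0\},\quad p_j,q_j\in\mathbb Q,\quad S_j\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
\emph{The spectral curve.} Let $\Sigma\subset S^1\times\mathbb R$ be the union of the graphs of the branches. A point of $\Sigma$ is \emph{regular} if only one branch passes through it. The other points, the crossings, form a locally finite set. Choose the arcs $I_j$ so that no crossing lies over a junction. Orient a branch $h$ forward where $h>\beta$ and backward where $h<\beta$. Then two half-branches leave each source and two arrive at each sink. The \emph{action} of an oriented path is $\int(h-\beta)\,d\theta>0$.

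Cut $\Sigma$ at a locally finite set of regular points, the \emph{nodes}, which includes all points over the junctions. Do this so that each piece is either a short regular arc, or consists of the branches through one crossing over a short interval about it. We take the pieces so small that Lemma \ref{red} (for $H-\beta$ and $c=-i\nu\sigma$) and Proposition \ref{crossing} apply to them. For a single branch, the proof of the proposition works for all $x_1$ near $0$.

At a node $q$, with eigenprojection $P_q$, Lemma \ref{red} gives a series $g_q=g\iota^{-1}$ defined on the eigenspace. Let $\tilde g$ be any formal solution of \eqref{inter} for this one branch whose leading term is a frame. Right multiplication by $(\iota^{-1}P_q\tilde g)^{-1}$ normalizes it, so by uniqueness
\begin{equation}\label{uniq}
\tilde g=g_qP_q\tilde g .
\end{equation}

\emph{Passing through one piece.} Let $x_-$ and $x_+$ be its entry and exit ends. Let $g$ and $a$ be the series of Lemma \ref{red} for the piece, and let $T,\gamma_\pm,f_\pm$ be given by Proposition \ref{crossing} at $x_\pm$. By \eqref{uniq} and Lemma \ref{PL}(i), on the block of a node $q$ we have $\hat g\gamma_\pm\approx\hat g_qP_q\hat g\gamma_\pm$. On that block $P_q\hat g\gamma_\pm=\iota+O(1/z)$ is invertible in $\cQ$. Moreover
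\[
T(x_+)T(x_-)^{-1}\gamma_-\approx\gamma_+e^{-z\phi(x_+)}f_+f_-^{-1}e^{z\phi(x_-)} .
\]
The columns of $\hat g(x)T(x)T(x_-)^{-1}\gamma_-$ therefore give the following. For each entry node $p$ and each eigenvector $y$ at $p$, there is a section $\psi$ over the interval of the piece, linear in $y$, with
\begin{equation}\label{pass}
L\psi\approx0,\qquad\psi(x_-)\approx\hat g_py,\qquad\psi(x_+)\approx\sum_q\hat g_q\,e^{-\xi_{qp}z}f_{qp}\,y .
\end{equation}
Here $q$ runs over the exit nodes, $f_{qp}\in\cQ$, and $\xi_{qp}$ is the action from $p$ to $q$.

\emph{Approximating $M$.} Fix $A>\tau_{k_0}$. Given a source vector $v$, apply \eqref{pass} to both pieces which leave that source. Continue each outgoing term through the next piece. Stop when a sink is reached or the accumulated action exceeds $A$. Since $|h'|\le C|h-\beta|$, paths of bounded action stay in a compact part of $\Sigma$. This part meets finitely many pieces, so the process ends. Extend all the sections by zero, add them, and call the sum $\psi_v$.

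Let $\tilde Mv\in\mathcal T$ be the sum of the amplitudes arriving at the sinks, those coming from the left taken with a minus sign. The entries of $\tilde M$ are finite sums of terms $e^{-\xi z}f$ with $\xi>0$ and $f\in\cQ$. Let $z\to\infty$ along a ray $\arg z=\frac\pi2-\vt_0$. If $\vt_0>0$ is small enough, all the negligible terms are $O(e^{-A\Re z})$ there.

Up to $O(e^{-A\Re z})$, we then have $L\psi_v=0$, the jumps of $\psi_v$ at nodes other than sinks cancel, and a sink $q$ produces the jump $\hat g_q(\tilde Mv)_q$. Also $R\psi_v=v+o(1)$ and $\hat g_q=1+O(1/z)$. Since $(L,R)$ is invertible on $\mathcal D$, the vector $Y\psi-MR\psi$ is a linear function of $(L\psi,Y^\perp\psi)$, holomorphic in $\nu$. It is uniformly bounded by Lemma \ref{energy}. Therefore
\[
M(1+o(1))=(1+o(1))\tilde M+O(e^{-A\Re z}).
\]
Taking determinants, we find on the ray
\begin{equation}\label{ray}
m=(1+o(1))\sum_\xi e^{-\xi z}f_\xi+O(e^{-A\Re z}),\qquad f_\xi\in\cQ .
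\end{equation}
The sum is finite, and the identity holds in the algebra of bounded holomorphic functions of $\nu$. The same arguments, with $-i$ in place of $i$, apply to rays near the negative imaginary axis.

\emph{Returning to the real axis.} Call the functions $e^{-\xi z}z^{-p}\log^lz$, with $\xi\in\mathbb R$ and $p,l\in\mathbb Q$, \emph{monomials}. They are totally ordered by growth, in the same way on the real axis and on our rays. For $k_0\le k\le\infty$ let $m^{[k]}$ be $m$ modulo $\nu^{k+1}$, with $m^{[\infty]}=m$. Apply Lemma \ref{PL}(i) to the $f_\xi$ modulo $\nu^{k+1}$, and choose two conjugate rays accordingly. By \eqref{ray}, on each ray $m^{[k]}$ is either $O(e^{-A\Re z})$, or a monomial with $\xi<A$ times $c+o(1)$, where $c\ne0$.

The first case cannot occur on both rays. Otherwise the Phragm\'en--Lindel\"of principle would give $m_{k_0}=O(e^{-Az})$ for real $z$, contradicting $A>\tau_{k_0}$. Let $\fm_k$ be the larger of the monomials which occur. The quotient $m^{[k]}/\fm_k$ has exponential type, and has limits along both rays, not both zero. The sector between the rays has opening less than $\pi$, so the quotient is bounded there. By Lindel\"of's theorem the two limits agree and are attained uniformly. Thus $m^{[k]}/\fm_k$ has a non-zero limit as $z\to+\infty$.

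For $k=k_0$ this shows that $m_{k_0}(z)\ne0$ for large real $z$. By Proposition \ref{m}, $\dim\ker\delta_t=k_0$ for small $t$. For $k=\infty$, Hurwitz's theorem gives the convergence of the spectrum, since $\nu_0$ is arbitrary.

\emph{The Newton polygon.} Let $k_1$ be the order of $\lim m/\fm_\infty$ at $\nu=0$. The sequence $\fm_k$ is non-decreasing and first equals $\fm_\infty$ at $k=k_1$. Each ratio $m_k/\fm_k$ converges, and the limit is non-zero if $k=k_0$ or $\fm_{k-1}\ne\fm_k$. Let $\mathfrak r\to0$ be a monomial. Then $m(z,\mathfrak r\nu)/\max_k(\fm_k\mathfrak r^k)$ tends locally uniformly to a polynomial in $\nu$. Its non-zero terms are exactly those for which the maximum is attained. As $\mathfrak r$ increases, the maximizing index moves from $k_0$ to $k_1$, and it changes at finitely many monomials. For these monomials the limit polynomials have $k_1-k_0$ non-zero roots in total. By Hurwitz's theorem they account for all the non-zero zeros of $m$ which tend to $0$. This proves \eqref{lam}.
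\end{proof}

\section{The adiabatic limit: the smooth case}\label{sm}

\begin{theorem}\label{smooth}
Let $D$ be any smooth family of first-order elliptic differential operators over $S^1$. Then
\[
\lim_{t\to0}\eta(\delta_t,s)=\eta_0(s)\quad(\Re s<0),\qquad
\lim_{t\to0}t\zeta(\delta_t,s)=\zeta_0(s)\quad(\Re s\le0),
\]
and $\eta(\delta_t)=O(t^{-\eps})$ for every $\eps>0$. With $\mathcal E$ and $S(D)$ as in Proposition \textup{\ref{tun}},
\[
\lim_{t\to0,\ t\notin\mathcal E}t\log\det\delta_t=-\zeta_0'(0)-S(D).
\]
\end{theorem}
\begin{proof}
Sum \eqref{T} over the non-zero eigenvalues, continue in $s$, and multiply by $t^{1-\kappa}$. The kernel matters only for $\kappa=0$, where it contributes $O(t^{1-\eps})$. So by Proposition \ref{mass} the terms with $j<k$ converge to those in \eqref{T0}. On $t\le\mu\le1$, Proposition \ref{est} bounds the integrand by $C\mu^{1-\kappa-\Re s-\eps}$. If $\Re s<1-\kappa$, this part tends to the integral in \eqref{T0} by dominated convergence. If $\kappa=1$ and $s=0$, it is $O(t^{-\eps})$.

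The contribution of an eigenvalue $\lambda=tx$ to the part $\mu\le t$ is $t^{-s}$ times the last term of \eqref{T} evaluated at $x$. For $\Re s\le0$ that term is $O(\jp x^{-n-2})$. This is immediate for $|x|\ge1$, and follows from \eqref{T} itself for $|x|\le1$. The total is $O(t^{1-\kappa-\Re s}\sn_{\delta_t}(t))=O(t^{1-\kappa-\Re s-\eps})$, which proves the first three claims.

For the determinant, take $\kappa=0$ and differentiate \eqref{T} at $s=0$. The last term becomes $\int_0^1f_0(\lambda/\mu)\,d\mu/\mu$. The terms with $j<k$ and the part $\mu\ge t$ converge as before, to a total of $\zeta_0'(0)$. The part $\mu\le t$ equals $\log^+(1/|x|)+O(\jp x^{-n-2})$. Hence
\begin{equation}\label{det}
t\log\det\delta_t=-\zeta_0'(0)-t\sum_{\lambda\ne0}\log^+\frac t{|\lambda|}+o(1),
\end{equation}
and Proposition \ref{tun} ends the proof.
\end{proof}

\begin{proposition}\label{sharp}
Let $\Theta(t)\ge1$ be $O(t^{-\eps})$ for every $\eps>0$. There is a smooth family with
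\[
\limsup_{t\to0}\eta(\delta_t)/\Theta(t)=\infty,\qquad\liminf_{t\to0}t\log\det\delta_t=-\infty .
\]
\end{proposition}
\begin{proof}
Take $N=S^1$ and $E^\pm=\mathbb C$, so that $D$ is a function. Along a path of invertible operators $A=-i\sigma\partial+B$ we have $\dot\eta(A,s)=-s\Tr\dot B|A|^{-s-1}$. Taking the residue gives the usual variation formula \cite{APS},
\begin{equation}\label{vf}
\dot\eta(A)=-\frac1\pi\int\tr\dot B\,d\theta .
\end{equation}

Suppose $D=\rho e^{i\alpha}$, where $\rho\ge t|\alpha'|$, $\rho\not\equiv0$, and $e^{i\alpha}$ has even winding number $k$. Conjugation by $e^{i\alpha\sigma/2}$ turns $\delta_t/t$ into $A_1$, where
\[
A_r=-i\sigma\partial+\frac\rho tV_1-\frac r2\alpha',\qquad V_1=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Let $F=i\sigma V_1$ and $0\le r\le1$. If $A_r\psi=0$, pairing $i\sigma A_r\psi$ with $F\psi$ gives $\int\rho|\psi|^2=0$. So $\psi=0$ by uniqueness for ordinary differential equations. Thus $A_r$ is invertible. As $A_0$ anticommutes with $F$, \eqref{vf} gives $\eta(\delta_t)=2k$.

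Choose bump functions $\chi_j\ge0$ supported in disjoint arcs, and smooth $\alpha_j$ increasing from $0$ to $2\pi$ inside $\{\chi_j=1\}$. Put
\[
D=\sum_jt_j^{1/2}\chi_je^{ik_j\alpha_j},\qquad k_j=2\lceil j\Theta(t_j)\rceil .
\]
Choose $t_j\downarrow0$ inductively so that $k_j\alpha_j'\le t_j^{-1/2}$ and the $j$-th term has $C^j$ norm below $2^{-j}$. This is possible by the assumption on $\Theta$. For the $j$-th partial sum, $\delta_{t_j}$ is invertible with eta invariant $2(k_1+\dots+k_j)$. Take the later terms so small that adding them preserves this invertibility. By \eqref{vf} they do not change the eta invariant, which proves the first claim.

Again by \eqref{vf}, $\eta(\delta_t)$ is locally constant where $\delta_t$ is invertible. So invertibility fails somewhere in $(t_{j+1},t_j)$. As $t$ decreases from $t_j$ to the first such point, $\det\delta_t$ tends to $0$.
\end{proof}

\section{The adiabatic limit: the analytic case}\label{an}

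Let $D$ be analytic. In the frame of Proposition \ref{esta} write $e_a=(e_a^++e_a^-)/\sqrt2$ according to the grading. Then $De_a^+=ih_ae_a^-$, and hence
\[
\langle\omega e_a^+,e_a^+\rangle=h_a^2\big(\langle\nabla e_a^-,e_a^-\rangle-\langle\nabla e_a^+,e_a^+\rangle\big).
\]
The low modes therefore contribute integrals of $|h_a|^{-s}$ and $|h_a|^{1-s}$, against smooth functions, to $\eta_0$ and $\zeta_0$. Since $h_a$ has zeros of finite order, $\eta_0$ and $\zeta_0$ extend meromorphically to $\mathbb C$. For the same reason \eqref{T0}, with $\cK$ omitted from the traces, converges absolutely and holds for $\Re s\le1-\kappa$. In particular $\eta_0(0)$ is an ordinary integral.

By Theorem \ref{small} the spectrum of $\delta_t/t$ has a limit. By Proposition \ref{esta}, this limit contains $\Spec K$ with multiplicities, and has only finitely many further points. For each non-zero further point $c$, counted with multiplicity, select an eigenvalue $\lambda(t)\sim ct$. Together with the non-zero eigenvalues which are $o(t)$, these form a finite list $\lambda_1,\dots,\lambda_r$. All its members satisfy \eqref{lam}.

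\begin{theorem}\label{main}
Let $D$ be any analytic family of first-order elliptic differential operators over $S^1$. For every $s\in\mathbb C$, as $t\to0$,
\begin{align*}
\eta(\delta_t,s)&=\eta_0(s)+t^{-s}\eta(K,s)+\sum_{j=1}^r\sign(c_j)|\lambda_j(t)|^{-s}+o(1+t^{-\Re s}),\\
\zeta(\delta_t,s)&=t^{-1}\zeta_0(s)+t^{-s}\zeta(K,s)+\sum_{j=1}^r|\lambda_j(t)|^{-s}+o(t^{-1}+t^{-\Re s}).
\end{align*}
At a pole, each term stands for its constant Laurent coefficient.
\end{theorem}
\begin{proof}
Sum \eqref{T} over the non-zero eigenvalues of $\delta_t$, and subtract the same sums for $tK$ and for the $\lambda_j$. The integral which appears is $\int_0^1\mu^{-s}\Delta_t(\mu)\,d\mu/\mu$, where
\[
\Delta_t(\mu)=\Tr'f_s(\delta_t/\mu)-\Tr'f_s(tK/\mu)-\sum_jf_s(\lambda_j/\mu)
\]
and $\Tr'$ omits the kernel.

The remaining non-zero eigenvalues of $\delta_t/t$ converge to those of $K$, and $\sn_{\delta_t}(t)$ is bounded. So $\Delta_t(yt)\to0$ for every $y>0$. For fixed $R$ we also have $|\Delta_t(yt)|\le C_Ry^{\Re s+2k}$ when $y\le R$. By dominated convergence, the part $\mu\le Rt$ of the integral is $o(t^{-\Re s})$. For $t\le\mu\le1$, Proposition \ref{esta} gives
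\begin{equation}\label{Delta}
|\Delta_t(\mu)|\le C(\mu/t)^{1-\kappa}(t/\mu+\mu^c).
\end{equation}

Suppose $\Re s>1-\kappa$. By \eqref{Delta}, the part $\mu\ge Rt$ is $O(t^{-\Re s}R^{1-\kappa-\Re s})$. The terms with $j<k$ in \eqref{T} contribute $O(t^{\kappa-1})=o(t^{-\Re s})$, and so does $t^{\kappa-1}Z_0(s)$. Letting $R\to\infty$ proves the theorem in this range.

Suppose $\Re s\le1-\kappa$, and multiply by $t^{1-\kappa}$. The part $\mu\le Rt$ tends to zero. The part $Rt\le\mu\le1/R$ is $O(R^{-c})$ by \eqref{Delta}. To the part $\mu\ge1/R$ and to the terms with $j<k$, apply Proposition \ref{mass} both for $D$ and for the zero family on $\cK$. The $\lambda_j$ contribute nothing to these limits. As $R\to\infty$ we obtain the right-hand side of \eqref{T0} with $\cK$ omitted, which equals $Z_0(s)$.
\end{proof}

\begin{corollary}\label{real}
For every analytic family, the real-valued function $\eta(\delta_t)$ extends smoothly to $t=0$, and
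\begin{align*}
\lim_{t\to0}\eta(\delta_t)&=\eta_0(0)+\eta(K)+\sum_j\sign(c_j),\\
\lim_{t\to0}t\log\det\delta_t&=-\zeta_0'(0)-\sum_jS_j .
\end{align*}
\end{corollary}
\begin{proof}
The first limit is Theorem \ref{main} at $s=0$. The second follows from \eqref{det} and \eqref{lam}. By Theorem \ref{small}, $\dim\ker\delta_t$ is constant for small $t>0$, so $\eta(\delta_t)$ is continuous there. By \cite[Section 8]{M}, the function $\exp(-i\pi(\eta(\delta_t)+\dim\ker\delta_t))$ extends smoothly to $t=0$, with value $(-1)^{\operatorname{index}D}\operatorname{hol}(\det D)$. A continuous logarithm of it is therefore smooth up to $t=0$.
\end{proof}

\section{Closing remarks}\label{rem}

The half-planes in Theorem \ref{smooth} cannot be enlarged. Take $N=S^1$, $E^+=\mathbb C$, $E^-=0$ and $\nabla=\partial+i\alpha$ with $\alpha>0$ small. Then $\eta_0=0$ and $\eta(\delta_t,s)=t^{-s}\eta(K,s)$, where $\eta(K,s)=\alpha^{-s}+o(1)$ as $\alpha\to0$. So the limit formula for $\eta$ fails at any given $s$ with $\Re s\ge0$.

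For the zeta function take $N=S^1$, $E^\pm=\mathbb C$ and $D=\frac12+\sin\theta$. The operator $(\partial+D/t)^*(\partial+D/t)$ has Floquet multipliers $e^{\pm\pi/t}$, so Hill's formula gives $\det\delta_t=4\sinh^2(\pi/2t)$. On the other hand $-\zeta_0'(0)=\int|D|\,d\theta$. Hence $S(D)=2\sqrt3-2\pi/3>0$. Exponentially small eigenvalues thus do occur, and $t\zeta(\delta_t,s)$ is unbounded for real $s>0$.

We have no closed formula for the numbers $S_j$ and the signs of the $c_j$ in general, and we do not know whether $q_j\ne0$ can happen. Our proofs also use that the base is one-dimensional, notably in Lemmas \ref{ode} and \ref{energy}. We do not settle whether Corollary \ref{real} has an analog over bases of higher dimension.

\end{document}
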